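# Collision exponents and reaction yields in open chaotic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the probability $p$ that two particles of size $\delta$, released from separated sources into an $N$-dimensional open chaotic flow, collide before escaping. For incompressible hyperbolic flows with isotropic contraction, including all planar hyperbolic flows, we prove that $p$ lies between constant multiples of $\delta^{2N-D_0}$, where $D_0$ is the box-counting dimension of the unstable manifold. This corrects an earlier formula based on the information and correlation dimensions, whose error can be of order one. We also treat compressible flows, collisions of $k$ particles and anisotropic contraction, and we find the yield of the reaction $\mathrm A+\mathrm B\to\mathrm C$ at all densities.

---

In an open flow, fluid passes through a bounded mixing region and then leaves it. When the advection is chaotic, the particles that stay longest follow an invariant set of unstable orbits, the *chaotic saddle*. They approach it along its stable manifold $W_s$ and depart along its unstable manifold $W_u$, both of which are fractal [1].

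Reactions in such flows are concentrated on $W_u$. In continuum theories the product fills a thin neighbourhood of this set, so its amount scales with a fractal dimension [2,3]. For dilute reactants the basic quantity is instead the probability $p(\delta)$ that two given particles come within a distance $\delta$. In closed systems such encounters are governed by the correlation dimension [4], and rigorous results relate the close approaches of several orbits to the generalised dimensions of an invariant measure [5,6]. Those results rely on recurrence, which an open flow lacks.

De Moura [7] posed the problem for open flows. He argued that, for any disjoint sources meeting $W_s$, $p(\delta)$ is a power law with exponent

$$\beta_{\rm M}=2N-2D_1^s+D_2^u. \tag{1}$$

Here $D_1^s$ is the information dimension of $W_s$ and $D_2^u$ is the correlation dimension of $W_u$. The argument is heuristic and was supported by planar simulations. We know of no later proof or correction.

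In this work we show that Eq. (1) is false in general, and we prove what replaces it for hyperbolic saddles. When the contraction is isotropic, we find the collision probability of $k$ particles up to constant factors [Eq. (9)]. For incompressible flows its exponent is $kN-D_0$ [Eq. (10)]. For an arbitrary incompressible hyperbolic saddle, we obtain the exponent for encounters of initially separated particles [Eq. (13)]. In that generality the exponent for two particular sources can depend on their positions. Finally, we extend the dilute reaction law to all densities [Eq. (15)].

We start by fixing the setting. The flow is time-periodic, and its stroboscopic map $f$ is a $C^2$ diffeomorphism from a neighbourhood of a compact mixing region $M\subset\mathbb R^N$ onto its image. Let $M_t$ be the set of $x$ with $f^jx\in M$ for $0\le j\le t$. The sources $R_1,\dots,R_k\subset M$, with $k\ge2$, are open and have pairwise disjoint closures. Each contains a point whose forward orbit stays in the interior of $M$.

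One particle is placed uniformly and independently in each source. The particles *collide* if, for some integer $t$, they all start in $M_t$ and their positions at time $t$ have diameter at most $\delta$. The probability of this event is $p_k(\delta)$, and $p=p_2$. Monitoring in continuous time changes $\delta$ only by a bounded factor, because the flow maps within one period are uniformly bi-Lipschitz. Constants $C,c>0$ are independent of $\delta$ and of the orbit segments considered, and $X\asymp Y$ means $cY\le X\le CY$. Throughout, $\delta$ is small.

Perfect mixing would give the Smoluchowski law $p\asymp\delta^N$. This never holds in an incompressible flow with finite mean residence time. Given the first particle, those that meet it at time $t$ occupy a volume at most $C\delta^N$. Since $f^{-1}$ is Lipschitz, a collision needs $t\ge t_0(\delta)$, where $t_0\to\infty$ as $\delta\to0$. Hence

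$$p(\delta)\le C\delta^N\sum_{t\ge t_0}\operatorname{Vol}(R_1\cap M_t)=o(\delta^N). \tag{2}$$

To find the exponent, let $\Lambda$ be the set of points whose entire orbit lies in $M$, and let $W_u$ be the set of points whose backward orbit does. From now on we assume that $\Lambda$ lies in the interior of $M$ and is uniformly hyperbolic and topologically mixing. Its stable and unstable spaces $E^s,E^u$ have dimensions $s,u\ge1$.

For $z\in\Lambda$ write $z_j=f^jz$ and $S_n\phi(z)=\sum_{j<n}\phi(z_j)$. Let $J_n(z)$ be the Jacobian of $f^n$ along $E^u(z)$, with $J=J_1$, and let $P$ denote topological pressure on $\Lambda$. We assume that the escape rate $\kappa=-P(-\log J)$ is positive. Define the *tube*

$$T_n(z,\epsilon)=\{x:\ |f^jx-z_j|\le\epsilon\ \text{ for }0\le j\le n\}.$$

We use four standard facts [8–10], valid for every sufficiently small $\epsilon$.

(i) For $x,y\in T_n(z,\epsilon)$, split $v_j=f^jx-f^jy$ along $E^s(z_j)\oplus E^u(z_j)$. With $C$ and $\theta<1$ independent of $\epsilon$,

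$$|v_j|\le C\big(\theta^j|v_0^s|+\theta^{n-j}|v_n^u|\big).$$

In particular, $\Delta_j=|f^jx-z_j|+|f^jy-z_j|$ satisfies $\sum_j\Delta_j\le C\epsilon$. For Hölder $\phi$, the sum $S_n\phi$ varies by a bounded amount on $\Lambda\cap T_n(z,\epsilon)$.

(ii) Put $g(x)=(f^nx-z_n)^u$. On the intersection of $T_n(z,\epsilon)$ with any plane parallel to $E^u(z)$, the map $g$ is injective and has Jacobian $\asymp J_n(z)$. For a small $\eta=\eta(\epsilon)\in(0,\epsilon)$, its image contains the ball $|g|\le\eta$ whenever the plane passes within $2\eta$ of $z$. This is the graph-transform form of the volume lemma $\operatorname{Vol}T_n(z,\epsilon)\asymp1/J_n(z)$.

(iii) For Hölder $\phi$, an invariant Gibbs probability measure on $\Lambda$ gives $T_n(z,\epsilon)$ mass $\asymp e^{S_n\phi(z)-nP(\phi)}$. Let $Z_n\subset\Lambda$ be a maximal set in which no point lies in the tube of another. Its tubes cover $\Lambda$, their versions of radius $\epsilon/2$ are disjoint, and $\sum_{z\in Z_n}e^{S_n\phi(z)}\asymp e^{nP(\phi)}$.

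(iv) Pseudo-orbits in a fixed neighbourhood of $\Lambda$ are shadowed to any prescribed accuracy if their jumps are small enough. Consequently there is an $L$ such that any orbit segment in $M$, with $L$ steps removed from each end, follows a tube of radius $\epsilon$.

Fix a small $\epsilon$, and let $G_t$ be the union of all tubes of length $t$ and radius $\epsilon$. These facts give a volume estimate that allows an arbitrary past of length $\ell$. For any ball $B$ of radius $\rho$,

$$\operatorname{Vol}\{x\in G_{\ell+n}: f^\ell x\in T_n(z,3\epsilon),\ f^{\ell+n}x\in B\}\le \frac{Ce^{-\kappa\ell}\rho^u}{J_n(z)}. \tag{3}$$

Indeed, each such $x$ lies in $T_\ell(z',2\epsilon)$ for some $z'\in Z_\ell$. Those with the same $z'$ lie in one tube of length $\ell+n$ and radius $7\epsilon$, centred on the orbit that shadows any one of them. By (i), this tube has unstable Jacobian $\asymp J_\ell(z')J_n(z)$. Now apply (ii) plane by plane, and sum over $z'$ using (iii).

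We first suppose that the contraction is *isotropic*, meaning that $|Df(z)v|=\sigma(z)|v|$ for all $v\in E^s(z)$. This is automatic when $s=1$, and hence in the plane. Incompressibility is not yet assumed. Write $\sigma_n=e^{S_n\log\sigma}$. We claim that, for $x,y\in T_n(z,3\epsilon)$,

$$|v_n|\asymp\sigma_n(z)|v_0|+|v_n^u|. \tag{4}$$

To prove this, put $H=\max_j|v_j|/\sigma_j(z)$ and use

$$v_{j+1}=[Df(z_j)+O(\Delta_j)]\,v_j. \tag{5}$$

Solve the stable component forwards from time $0$ and the unstable component backwards from time $n$. Since $\sum\Delta_j\le C\epsilon$ and $\sigma_i\le C\sigma_j$ for $i\ge j$, we get

$$|v_j^s-Df^j(z)v_0^s|\le C\epsilon H\sigma_j,\qquad |v_j^u|\le C|v_n^u|+C\epsilon H\sigma_j .$$

For small $\epsilon$ these imply $\sigma_nH\le C(\sigma_n|v_0^s|+|v_n^u|)$. As $|v_n|\le\sigma_nH$, this gives the upper bound in Eq. (4). The first inequality at $j=n$ gives $\sigma_n|v_0^s|\le C|v_n|+C\epsilon\sigma_nH$. Substituting, we find $\sigma_nH\le C|v_n|$. The lower bound follows because $|v_0|\le H$.

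Equation (4) suggests counting tubes of a given contraction, as in the Moran covers of dimension theory [11]. For a large fixed $K$, let $\mathcal F_\rho$ consist of the pairs $(z,n)$ with $z\in Z_n$ and $\rho/K\le\sigma_n(z)\le K\rho$. Next let $n(z)$ be the first time at which $\sigma_n(z)\le\rho$. Let $\mathcal D_\rho$ be a maximal family of pairs $(z,n(z))$ whose tubes of radius $\epsilon$ are disjoint. If $\phi$ is Hölder and $P(\phi)=0$, then

$$\sum_{\mathcal F_\rho}e^{S_n\phi(z)}\le C,\qquad \sum_{\mathcal D_\rho}e^{S_n\phi(z)}\asymp1. \tag{6}$$

For the first bound, note that $\sigma_n$ decays exponentially, so a point of $\Lambda$ has $\sigma_n\asymp\rho$ for only boundedly many $n$. It therefore lies in boundedly many of the tubes of radius $\epsilon/2$, and (iii) applies. For the second, if the tubes of $z$ and $z'$ meet, then (i) gives $|n(z)-n(z')|\le C$. By maximality, the tubes of $\mathcal D_\rho$ cover $\Lambda$ once they are doubled in radius and shortened by a bounded number of steps. Together with their disjointness, (iii) gives the claim.

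Now define $\tau_k$ by

$$P(-k\log J-\tau_k\log\sigma)=0. \tag{7}$$

The left side is continuous, negative at $\tau_k=0$ and strictly increasing to infinity, so there is a unique root. By Eq. (6), the sum of $J_n^{-k}$ is $O(\rho^{\tau_k})$ over $\mathcal F_\rho$ and $\asymp\rho^{\tau_k}$ over $\mathcal D_\rho$.

To bound $p_k$ from above, consider a collision at time $t$. Removing $L$ steps from each end changes volumes, initial distances and $\delta$ by bounded factors. We may thus assume that all particles start in $G_t$, at mutual distances at least some fixed $r\in(0,\epsilon]$.

Let the orbit of $z$ shadow the first particle, and let $j$ be the first time from which the diameter of the group stays below $r$ until time $t$. At time $j$ the diameter is at least $cr$, and all particles lie in $T_{t-j}(z_j,2\epsilon)$. Equation (4) gives $\sigma_{t-j}(z_j)\le C\delta$.

Take the shortest final segment of the orbit whose contraction is at most this $C\delta$, and call its length $n$. Then $n\le t-j$, and the contraction is $\asymp\delta$. At time $\ell=t-n$ all particles therefore lie in one tube of radius $3\epsilon$ indexed by $\mathcal F_\delta$. Apply Eq. (3) with $\rho=1$ to the first particle, and with $\rho=\delta$ to each of the others:

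$$p_k(\delta)\le C\sum_{\ell\ge0}e^{-k\kappa\ell}\sum_{\mathcal F_\delta}\frac{\delta^{(k-1)u}}{J_n(z)^k}\le C\delta^{(k-1)u+\tau_k}.$$

For the lower bound, we first show that every source feeds every tube. There are $L'$ and $c_0>0$ such that, for all $i$ and all $z\in\Lambda$, the set $f^{L'}(R_i\cap M_{L'})$ contains a ball of radius $c_0$ whose centre $y$ stays within $\eta$ of the forward orbit of $z$.

To see this, take a point of $R_i$ whose forward orbit stays in the interior of $M$. This orbit accumulates only on $\Lambda$, and we follow it until it is very close to $\Lambda$. By mixing and compactness, an orbit segment in $\Lambda$ of any sufficiently large length leads from near there to near $z$, uniformly in $z$. We then continue along the orbit of $z$.

Shadow this pseudo-orbit from the fixed time after which it stays in the neighbourhood of (iv), and pull back to time zero. If the accuracy is high enough, the resulting orbit starts in a fixed compact subset of $R_i$ and stays a fixed distance from $\partial M$. Since $L'$ is fixed, this provides the ball.

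For each $(z,n)\in\mathcal D_\rho$, choose $\asymp\rho^{-u}$ disjoint cubes $\Omega$ of side $\rho$ in the ball $|g|\le\eta$. Each triple $(z,n,\Omega)$ defines a *cell*, with one part in each source:

$$U_i=\{x\in R_i\cap M_{L'}:\ f^{L'}x\in T_n(z,\epsilon),\ g(f^{L'}x)\in\Omega\}.$$

Different cells are disjoint, and

$$\operatorname{Vol}U_i\asymp\rho^u/J_n(z). \tag{8}$$

The upper bound here follows from (ii). For the lower bound, take the planes parallel to $E^u(z)$ that pass within a small fixed distance $c_1$ of $y$. By (ii), each contributes $u$-dimensional volume $\asymp\rho^u/J_n(z)$. By (i), the contributing points lie within $C(c_1+\theta^n)<c_0$ of $y$, so they come from $R_i$.

By Eq. (4), all particles of one cell are within $C\rho$ of each other at time $L'+n$. Choosing $\rho=\delta/C$, we obtain

$$p_k(\delta)\ge c\sum_{\mathcal D_\rho}\rho^{-u}\big(\rho^u/J_n\big)^k\ge c\,\delta^{(k-1)u+\tau_k}.$$

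We have therefore proved, for every choice of sources, that

$$p_k(\delta)\asymp\delta^{(k-1)u+\tau_k}. \tag{9}$$

If the flow is incompressible, then $J_n\sigma_n^s\asymp1$. Hence $\tau_k=ks-d$, where $d$ is the root of Bowen's equation $P(d\log\sigma)=0$. By Eq. (6), $\mathcal D_\rho$ has $\asymp\rho^{-d}$ elements and $\mathcal F_\rho$ has $O(\rho^{-d})$. There are thus $\asymp\delta^{-(u+d)}$ cells, and by Eq. (8) *all of them have volume* $\asymp\delta^N$.

The number $u+d$ is the box-counting dimension $D_0$ of $W_u$. This is classical in the plane [11], and it follows in general from our estimates. By (iv), the sets $f^nT_n(z,2\epsilon)$ indexed by $\mathcal F_\rho$ cover $f^{-L}W_u$. By Eq. (4), each is covered by $O(\rho^{-u})$ balls of radius $\rho$, so the upper box dimension is at most $u+d$.

Conversely, constructing $\mathcal D_\rho$ backwards in time gives $\asymp\rho^{-d}$ tubes with disjoint images $f^nT_n(z,\epsilon)$. In each image, the part with $|g|\le\eta$ has volume $\asymp\rho^s$. By Eq. (4), it lies within $C\rho$ of the local unstable manifold of $z_n$. The $C\rho$-neighbourhood of $W_u$ thus has volume at least $c\rho^{s-d}$, so the lower box dimension is at least $u+d$.

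For incompressible flows with isotropic contraction, Eq. (9) becomes our main result:

$$p_k(\delta)\asymp\delta^{kN-D_0},\qquad\text{in particular}\qquad \beta=2N-D_0\ \text{ for two particles.} \tag{10}$$

The excess $N-D_0$ over the Smoluchowski exponent is the codimension that also appears as the uncertainty exponent of fractal basin boundaries [12]. The argument for Eq. (1) weights filaments by the conditionally invariant measure, which describes the survivors at a fixed time. Collisions instead select filaments of a fixed width, and incompressibility gives these comparable weights.

We compare the two formulas on the area-preserving open baker map. Take disjoint closed intervals $I_i\subset(0,1)$ of lengths $a_i$. Let $M$ be the union of the strips $I_i\times[0,1]$, and map each strip affinely onto $[0,1]\times I_i$. Our hypotheses hold. The transverse measures on $W_s$ and $W_u$ are self-similar, with weights $\pi_i=a_i/\sum_ja_j$. Both have dimensions $D_q=1+d_q$, where [1,11]

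$$\sum a_i^{d_0}=1,\qquad d_1=\frac{\sum\pi_i\log\pi_i}{\sum\pi_i\log a_i},\qquad\sum\pi_i^2a_i^{-d_2}=1.$$

The error of Eq. (1) is therefore

$$\beta_{\rm M}-\beta=d_0-2d_1+d_2. \tag{11}$$

For the widths $(1/16,1/256,1/256)$ we have $d_0=1/4$, $d_1\approx0.1382$ and $d_2=\log_{16}(\sqrt{4258}-64)\approx0.0814$. Thus $\beta=11/4$, whereas $\beta_{\rm M}\approx2.805$.

The error can be much larger. Fix $b>0$, and take one strip of width $1/2$ and $m=\lceil2^{b/(2w)}\rceil$ strips of width $w/m$. As $w\to0$,

$$d_0\ge\frac{\log m}{\log(m/w)}\to1,\qquad d_2\le2\log_2(1+2w)\to0,$$

$$d_1=1-\frac{\log(1/2+w)}{\sum\pi_i\log a_i}\to\frac b{1+b}.$$

The error tends to $(1-b)/(1+b)$, which takes every value in $(-1,1)$. For $b>1$ and small $w$, Eq. (1) gives $\beta_{\rm M}<2$, contradicting even Eq. (2).

Equation (11) is a second difference of the dimension spectrum, so it is hard to detect in weakly multifractal systems. For the widths $(0.3,0.45)$ used in Ref. [7], both formulas give $2.298$, and the fit reported there is $2.30$. For the blinking vortex-sink flow, $D_0\ge D_1\approx1.74$ gives $\beta\lesssim2.26$, consistent with the reported fits of $2.23$–$2.25$. We cannot account for the reported Hénon fit of $2.14$, which would require $D_0=1.86$, well above the quoted $D_1=1.58$. That paper gives neither $D_0$, the sources nor a proof of hyperbolicity for this case.

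We next drop isotropy, keeping incompressibility. Let $\Gamma_n(z)=\|Df^n(z)^{-1}\|$. For an invariant measure $\mu$ on $\Lambda$, let $h_\mu$ be its entropy, and put

$$\lambda_\mu=\int\log J\,d\mu,\qquad\chi_\mu=\lim_n\frac1n\int\log\Gamma_n\,d\mu.$$

For ergodic $\mu$, these are the sum of the positive Lyapunov exponents and the strongest contraction rate. Define

$$\alpha=\inf_{\mu\ \rm ergodic}\frac{\lambda_\mu-h_\mu}{\chi_\mu}. \tag{12}$$

The ratio resembles that in the Kantz–Grassberger relation [13], and $\alpha>0$ because $\lambda_\mu-h_\mu\ge\kappa$. Let $q_r(\delta)$ be the probability that two independent uniform points of $M$ are at least $r$ apart and then collide. We show that, for every sufficiently small $r>0$,

$$\lim_{\delta\to0}\frac{\log q_r(\delta)}{\log\delta}=N+\alpha. \tag{13}$$

In particular, $p(\delta)\le\delta^{N+\alpha-o(1)}$ for every pair of sources.

For the upper bound on $q_r$, fix $0<\alpha'<\alpha$ and put $\psi_m=m^{-1}\log\Gamma_m$. We use a device from the theory of nonconformal repellers [14]. The functions $\mu\mapsto h_\mu-\lambda_\mu+\alpha'\int\psi_m\,d\mu$ are upper semicontinuous, and they decrease along $m=1,2,4,\dots$. Their limit is negative on ergodic measures, and hence on all invariant measures. By compactness, one of them is negative everywhere. For this $m$, the variational principle gives $P(\alpha'\psi_m-\log J)<0$.

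Within a tube, iterating Eq. (5) gives $|v_j|\le(1+C\Delta_j)\Gamma_m(z_j)|v_{j+m}|$. Multiply these inequalities along each residue class modulo $m$, and take the geometric mean of the results. This yields $|v_0|\le Ce^{S_n\psi_m(z)}|v_n|$.

As before, after removing $L$ steps at each end, a colliding pair has a time $\ell$ at which its separation is bounded below and both particles lie in some $T_n(z,3\epsilon)$. Here $z\in Z_n$ and $\ell+n$ is the collision time. Such a tube satisfies $1\le C(\delta e^{S_n\psi_m(z)})^{\alpha'}$. Use Eq. (3) for the first particle, and the bound $C\delta^N$ from incompressibility for the second. By (iii),

$$q_r(\delta)\le C\delta^{N+\alpha'}\sum_{\ell,n}e^{-\kappa\ell}\sum_{z\in Z_n}\frac{e^{\alpha'S_n\psi_m(z)}}{J_n(z)}\le C\delta^{N+\alpha'}.$$

For the lower bound, fix an ergodic $\mu$, omit the subscripts, and take $0<\gamma<\chi/5$. Set $n=\lceil\chi^{-1}\log(1/\delta)\rceil$ and $\ell=\lceil5\gamma n/|\log\theta|\rceil$. For large $n$, a set of $z$ of measure at least $1/2$ satisfies

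$$J_n(z)\le e^{(\lambda+\gamma)n},\qquad\Gamma_n(z)\ge e^{(\chi-\gamma)n},\qquad\Gamma_{i-j}(z_j)\le e^{\chi(i-j)+\gamma n} \tag{14}$$

for all $0\le j\le i\le n$. The first two bounds follow from the theorems of Birkhoff and Kingman. The third follows from Birkhoff's theorem and the submultiplicative bound $\log\Gamma_{i-j}(z_j)\le S_i\psi_m(z)-S_j\psi_m(z)+C_m$, with $m$ chosen so that $\int\psi_m\,d\mu<\chi+\gamma/2$.

Katok's entropy formula [15] says that, for small $\epsilon'$ and large $n$, covering a set of measure $1/2$ needs at least $e^{(h-\gamma)n}$ tubes of length $n$ and radius $2\epsilon'$. We can therefore choose that many points $z$ satisfying Eq. (14), with disjoint tubes $T_n(z,\epsilon')$.

For each such $z$, let $x$ stay within $\epsilon'$ of its orbit from time $-\ell$ to time $n+\ell$. By (ii), these $x$ occupy a volume at least $e^{-(\lambda+O(\gamma))n}$. Put $\Phi=Df^n(z)^{-1}$. Choose the partner's position at time $n$ so that $|v_n|\le\delta$ and $|\Phi v_n|\ge\|\Phi\|\delta/2$. This allows a fixed fraction of the $\delta$-ball, and it ensures $|\Phi v_n|\ge e^{-\gamma n}/2$.

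Followed backwards, the pair must reach separation $r$ at some time $j\ge-\ell$. Suppose it does not. Then (i) gives $|v_j|+\Delta_j\le Ce^{-5\gamma n}$ for $0\le j\le n$. Invert Eq. (5) and expand the product of its $n$ factors, bounding each unperturbed block by Eq. (14):

$$|v_0-\Phi v_n|\le\delta e^{(\chi+\gamma)n}\big[(1+Ce^{-4\gamma n})^n-1\big]\le Cne^{-3\gamma n}.$$

Hence $|v_0|\ge e^{-\gamma n}/4$ for large $n$, a contradiction.

Take the latest $j\le n$ with $|v_j|\ge r$. Then $|v_j|\le Cr$, so for small $r$ both particles stay in $M$ from time $j$ to time $n$. At least a fraction $1/(n+\ell)$ of the pairs, by volume, share one value of $j$. Their positions at that time are counted by $q_r$, and volume is preserved. Therefore

$$q_r(\delta)\ge\frac{c}{n+\ell}\,\delta^Ne^{(h-\lambda-O(\gamma))n}\ge\delta^{N+(\lambda-h)/\chi+O(\gamma)}.$$

Letting $\gamma\to0$ and optimising over $\mu$ proves Eq. (13).

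Without isotropy, no property of the flow alone can give the exponent for all sources. Consider the three-dimensional baker map that sends two slabs $I_i\times[0,1]^2$ affinely onto $[0,1]\times I_i'\times I_i''$. The lengths are $|I_i|=1/64$, $|I_i'|=1/4$ and $|I_i''|=1/16$, and each pair of closed intervals is disjoint and contained in $(0,1)$. Define the two sources by restricting one contracting coordinate to two separated intervals.

Two particles share an itinerary of length $n$ with probability $\asymp2^n64^{-2n}=2^{-11n}$. Their first coordinates then agree within $\delta$ with probability $\asymp\delta$. If their itineraries last differed $n$ steps ago, their second coordinates differ by at least $c4^{-n}$. The sum over earlier histories is a convergent geometric series, so such pairs contribute at most $C\delta\sum_{4^{-n}\le C\delta}2^{-11n}\asymp\delta^{13/2}$.

It remains to count pairs with identical itineraries. If the sources are separated in the second coordinate, these require $4^{-n}\le C\delta$, and $4^{-n}\le c\delta$ suffices. Thus $p\asymp\delta^{13/2}$. If the sources are separated in the third coordinate, the corresponding condition is $16^{-n}\le C\delta$. The second coordinates then agree with probability $\asymp\min(1,4^n\delta)$, so

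$$p\asymp\delta^2\sum_{16^{-n}\le\delta}2^{-9n}\asymp\delta^{17/4}.$$

This attains the exponent $N+\alpha$, since here $\alpha=\log32/\log16=5/4$. The same flow thus has exponents $13/2$ and $17/4$ for two pairs of sources that all meet $W_s$.

We now return to incompressible flows with isotropic contraction, and consider the reaction $\mathrm A+\mathrm B\to\mathrm C$. Place $N_1$ particles of type A in $R_1$ and $N_2$ of type B in $R_2$, independently and uniformly. An A and a B that collide are replaced by an inert C. Competing pairs are resolved by any rule, until no reacting pair remains in contact. Put $\nu_i=N_i\delta^N$. Uniformly in $N_1,N_2\ge1$, the total number $Q$ of reactions satisfies

$$\langle Q\rangle\asymp\delta^{-D_0}\min(\nu_1\nu_2,\ \nu_1,\ \nu_2). \tag{15}$$

For the upper bound, counting pairs gives $\langle Q\rangle\le N_1N_2\,p\le C\delta^{-D_0}\nu_1\nu_2$. Also, our upper-bound argument for $p$ confines all points of $R_i$ that have any possible partner to a set of volume at most

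$$C\sum_\ell e^{-\kappa\ell}\sum_{\mathcal F_\delta}J_n^{-1}\le C\delta^{s-d}=C\delta^{N-D_0}.$$

This gives $\langle Q\rangle\le C\delta^{-D_0}\nu_i$ for $i=1,2$.

For the lower bound, suppose that a cell initially contains $X$ particles of type A and $Y$ of type B. All its unreacted particles meet at time $L'+n$, so by then one of its two species is exhausted. The cells are disjoint and each reaction consumes two particles. Hence $2Q\ge\sum_{\rm cells}\min(X,Y)$.

The variables $X,Y$ are independent and binomial, with means $\bar X\asymp\nu_1$ and $\bar Y\asymp\nu_2$. Suppose, by symmetry, that $\bar X\le\bar Y$. If $\bar X\le8$, then

$$\langle\min(X,Y)\rangle\ge(1-e^{-\bar X})(1-e^{-\bar Y})\ge c\bar X\min(1,\bar Y).$$

If $\bar X>8$, Chebyshev's inequality shows that each variable is at least half its mean with probability at least $1/2$. Then $\langle\min(X,Y)\rangle\ge\bar X/8$. Summing over the $\asymp\delta^{-D_0}$ cells proves Eq. (15).

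The dilute law $\langle Q\rangle\asymp N_1N_2\,p$ proposed in Ref. [7] therefore holds precisely when $\nu_1$ and $\nu_2$ stay bounded. When $\nu_1=\nu_2\gg1$, the converted fraction saturates at order $\delta^{N-D_0}$. This is the volume of a $\delta$-neighbourhood of $W_u$, the scaling found in continuum theories [2,3]. A single dimension thus measures the chemical efficiency of the flow in both regimes and throughout the crossover. Our proofs require a uniformly hyperbolic stroboscopic map and neglect molecular diffusion. Flows with KAM islands or no-slip walls remain to be treated.
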